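\documentclass[reqno, 11pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}_q}
\newcommand{\Zq}{\mathbb{Z}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\vep}{\varepsilon}
\newcommand{\nm}[1]{\|#1\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[A short proof of Karatsuba-type decoupling]{A short proof of Karatsuba-type decoupling for the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the decoupling analogue of Karatsuba's mean value estimate, a theorem of Cook, Hughes, Li, Mudgal, Robert and Yung. One application of the three lines inequality takes the place of all dyadic pigeonholing. The proof applies to real exponents, removes the $\delta^{-\vep}$ loss from the theorem, and improves the dependence on the prime.
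\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Fix $k\geq 2$, and let $J_{s,k}(X)$ count the integer solutions in $[1,X]^{2s}$ of
\[
x_1^j+\dots+x_s^j=y_1^j+\dots+y_s^j,\qquad 1\leq j\leq k.
\]
The $p$-adic method of Linnik \cite{Linnik}, as developed by Karatsuba \cite{Karatsuba} and Stechkin \cite{Stechkin}, shows that
\begin{equation}\label{eq:classical}
J_{s,k}(X)\lesssim_{s} X^{2s-\frac{k(k+1)}{2}+\frac{k^2}{2}(1-\frac1k)^{s/k}}
\end{equation}
when $k$ divides $s$; see \cite[Chapter 5]{Vaughan}. For $s\geq k(k+1)/2$ the last term in the exponent can be replaced by any $\vep>0$. This was proved by Bourgain, Demeter and Guth \cite{BDG} through decoupling for the moment curve, and by Wooley \cite{Wooley} through efficient congruencing. Guo, Li, Yung and Zorin-Kranich \cite{GLYZ} later shortened the decoupling proof, and Johnsrude and Lin \cite{JL} carried their argument over to $\Qq$ with explicit constants.

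The bound \eqref{eq:classical} is much easier than these sharp results, and one would expect the same of its counterpart in decoupling. That counterpart was found by Cook, Hughes, Li, Mudgal, Robert and Yung \cite{CHLMRY}. A large part of their proof is spent on making a general function behave like an exponential sum, by localizing it and pigeonholing its wavepackets in three ways. The aim of this note is to show that no such reduction is needed.

\subsection*{Notation}
We write $A\lesssim B$ for $A\leq CB$, where $C$ may depend on $k$ and on any parameters shown as subscripts. These constants never depend on the prime $q$ or on $\delta$. We take $\N=\{1,2,\dots\}$, and a \emph{scale} is an element of $\{1\}\cup q^{-\N}$. Integrals and $L^p$ norms are over $\Qq^k$ unless another domain is shown. As in \cite{CHLMRY}, the letters $K$, $J$, $I$ usually denote intervals of lengths $\delta\leq\nu\leq\kappa$, respectively.

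\subsection{Analysis over $\Qq$ and decoupling}
Let $q>k$ be prime. We give $\Qq^k$ the maximum norm and the Haar measure for which $\Zq^k$ has measure $1$. Intervals and cubes are closed balls in $\Qq$ and $\Qq^k$. Their length, or side, is their radius, which is always taken to be a power of $q$. Let $\chi$ be an additive character of $\Qq$ that is trivial on $\Zq$ but not on $q^{-1}\Zq$, and put $\widehat f(\xi)=\int f(x)\chi(-x\cdot\xi)\,dx$. A Schwartz function is a locally constant function with compact support. For background see \cite{Li, Taibleson}.

Let $P_\delta(I)$ be the partition of an interval $I$ into intervals of length $\delta$, and let $P_\delta=P_\delta(\Zq)$. Write $\gamma(t)=(t,t^2,\dots,t^k)$. For an interval $I\subset\Zq$ and a point $a\in I$, set
\[
\theta_I=\Big\{\gamma(a)+\sum_{j=1}^k t_j\gamma^{(j)}(a) : |t_j|\leq |I|^j \text{ for } 1\leq j\leq k\Big\},
\]
and define $f_I$ by $\widehat{f_I}=\widehat f\,1_{I\times\Qq^{k-1}}$. We call a Schwartz function $f$ \emph{$\delta$-admissible} if $\widehat f$ is supported in $\bigcup_{K\in P_\delta}\theta_K$, and for such $f$ we write
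\[
\nm{f}_{p,\delta}=\Big(\sum_{K\in P_\delta}\nm{f_K}_p^2\Big)^{1/2},\qquad 2\leq p\leq\infty.
\]
The decoupling constant $\D_p(\delta)$ is the least number such that $\nm{f}_p\leq\D_p(\delta)\nm{f}_{p,\delta}$ for all $\delta$-admissible $f$. Testing on a single $f_K$, and using the triangle and Cauchy--Schwarz inequalities, we have
\begin{equation}\label{eq:trivial}
1\leq\D_p(\delta)\leq\delta^{-1/2}.
\end{equation}

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $p_0\geq2$ be real, let $c(p_0)\geq0$, and suppose that
\[
\D_{p_0}(\delta)\leq C_1\delta^{-(\frac12-\frac{k(k+1)}{2p_0})-\frac{c(p_0)}{p_0}(1-\frac1k)^{p_0/(2k)}}\qquad\text{for all }\delta\in q^{-\N}.
\]
Let $p=p_0+2kn$ with $n\in\N$, and put
\[
a(p,p_0)=n\Big(\frac{p_0}{2}+\frac{k^2+7k-4}{2}\Big)+\frac k2\,n(n+1).
\]
Then
\[
\D_p(\delta)\lesssim_{p,C_1}q^{\min\{\frac{a(p,p_0)}{p},\frac{k+1}{2}\}}\,\delta^{-(\frac12-\frac{k(k+1)}{2p})-\frac{c(p_0)}{p}(1-\frac1k)^{p/(2k)}}\qquad\text{for all }\delta\in q^{-\N}.
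\]
\end{thm}

This contains \cite[Theorem 1.1]{CHLMRY}, where $p_0$ is an even integer, the power of $q$ is $a(p,p_0)/p$, and there is a further factor $\delta^{-\vep}$. We also recover \cite[Corollary 1.2]{CHLMRY}, the analogue of \eqref{eq:classical}, with a power of $q$ that does not grow with $p$.

\begin{cor}\label{cor:main}
If $p\in2k\N$ and $\vep>0$, then
\[
\D_p(\delta)\lesssim_{p,\vep}q^{\frac{k+1}{2}}\,\delta^{-(\frac12-\frac{k(k+1)}{2p})-\frac{k^2}{2p}(1-\frac1k)^{p/(2k)}-\vep}\qquad\text{for all }\delta\in q^{-\N}.
\]
\end{cor}

The $\vep$ in the corollary comes only from the starting estimate at $p=2k$. For fixed $q$, both statements follow up to a factor $\delta^{-\vep}$ from the sharp theorem. That route needs an induction on the dimension and a much deeper iteration, and the explicit bound in \cite[Theorem 6.1]{JL} carries a power of $q$ that tends to infinity with $1/\vep$. We use no earlier decoupling theorem.

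The outline of our proof is that of \cite{CHLMRY}. From there we take the passage from $p-2k$ to $p$ through the scale $\delta^{1/k}$, the use of a Bourgain--Guth broad-narrow argument \cite{BG}, and the count based on the Newton--Girard identities. In particular, Lemma \ref{lem:count} below is a local form of the estimate in their Lemma 4.4 and appendix. There are three changes.
\begin{enumerate}[(1)]
\item We use the count only to bound the averages of a nonnegative weight. No power of $|f_J|$ is expanded on the Fourier side, so the exponents need not be even.
\item The localization and the three pigeonholings of \cite[Section 5.1]{CHLMRY} are replaced by a pointwise interpolation inequality with constant $1$ (Lemma \ref{lem:interp}). This is the main new step.
\item Since no logarithms are lost, the broad-narrow scale can be chosen independently of $\delta$. The induction on scales then closes directly, without an iteration whose length depends on $\vep$.
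\end{enumerate}
The tools in (2) are classical. The analytic family is the one from Thorin's proof of the Riesz--Thorin theorem, and we apply Hirschman's form \cite{Hirschman} of the three lines theorem as in Calder\'on \cite{Calderon}. Iteration on the exponent and multilinear interpolation also have a history in Fourier restriction to curves; see Drury \cite{Drury} and Christ \cite{Christ}.

Section \ref{sec:wave} contains the one fact about wavepackets that we need. Section \ref{sec:sketch} compares the argument with Karatsuba's and is not used in the proofs. The main lemma is proved in Section \ref{sec:main}, and Theorem \ref{thm:main} and Corollary \ref{cor:main} in Section \ref{sec:proof}. The appendix treats the exponent $2k$, which is needed only for the corollary.

\section{Wavepackets and basic geometric facts}\label{sec:wave}

Since $q>k$, the number $k!$ is a unit of $\Zq$. Taylor's formula
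\[
\gamma^{(j)}(b)=\sum_{l=j}^k\frac{(b-a)^{l-j}}{(l-j)!}\gamma^{(l)}(a),\qquad 0\leq j\leq k,
\]
therefore shows that $\theta_I$ does not depend on the choice of $a\in I$. Hence $\theta_K\subset\theta_J$ whenever $K\subset J$. Also $\theta_K\subset K\times\Qq^{k-1}$. So the $\delta$-admissible functions are exactly the sums $f=\sum_{K\in P_\delta}g_K$ of Schwartz functions with $\widehat{g_K}$ supported in $\theta_K$, and then $f_K=g_K$. For such $f$ and any interval $J\subset\Zq$ with $|J|\geq\delta$, the function $f_J$ has Fourier support in $\theta_J$.

For $a\in I$, let $M_a$ be the matrix with columns $\gamma'(a),\dots,\gamma^{(k)}(a)$. It is triangular, with entries in $\Zq$ and units on the diagonal, so $M_a$ and its transpose preserve both norm and measure. Consequently the subgroup
\[
T_I=\{y\in\Qq^k : |y\cdot\gamma^{(j)}(a)|\leq|I|^{-j}\text{ for }1\leq j\leq k\}
\]
satisfies
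\begin{equation}\label{eq:tube}
\{|y|\leq|I|^{-1}\}\subset T_I\subset\{|y|\leq|I|^{-k}\},\qquad |T_I|=|I|^{-k(k+1)/2}.
\end{equation}
The following is the wavepacket decomposition of \cite[Section 2]{CHLMRY}, restated in the form we will use.

\begin{lemma}\label{lem:wave}
Let $a\in I\subset\Zq$. A Schwartz function $g$ has Fourier support in $\theta_I$ if and only if
\begin{equation}\label{eq:period}
g(x+y)=\chi(\gamma(a)\cdot y)\,g(x)\qquad\text{for all }x\in\Qq^k,\ y\in T_I.
\end{equation}
In that case:
\begin{enumerate}[(i)]
\item $|g|$ is constant on each translate of $T_I$;
\item on each cube of side $|I|^{-1}$, $g(x)$ is a constant multiple of $\chi(\gamma(a)\cdot x)$;
\item for every $\phi\colon(0,\infty)\to\C$, the function $g\,\phi(|g|)$, taken to be $0$ where $g=0$, is a Schwartz function with Fourier support in $\theta_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the Fourier side, \eqref{eq:period} says that $\chi((\xi-\gamma(a))\cdot y)=1$ for all $y\in T_I$ and all $\xi$ in the support of $\widehat g$. Write $\xi-\gamma(a)=M_at$ and $u=M_a^Ty$. The condition on $\xi$ becomes $\chi(t\cdot u)=1$ whenever $|u_j|\leq|I|^{-j}$ for all $j$. This holds exactly when $|t_j|\leq|I|^j$ for all $j$, that is, when $\xi\in\theta_I$.

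Parts (i) and (ii) are immediate from \eqref{eq:period} and \eqref{eq:tube}. By (i), the function in (iii) again satisfies \eqref{eq:period}, and it is locally constant with compact support.
\end{proof}

\section{Sketch of the argument}\label{sec:sketch}

Karatsuba's method proves \eqref{eq:classical} by iterating the inequality
\[
J_{s,k}(X)\lesssim_s \varpi^{2s-2k}\cdot\varpi^{k(k-1)/2}\cdot X^k\cdot J_{s-k,k}(X/\varpi),
\]
where $\varpi\sim X^{1/k}$ is a suitable prime. One first arranges that $k$ variables on each side are distinct modulo $\varpi$. The remaining $2s-2k$ variables are forced into one residue class, which costs the first factor and produces the last. The two middle factors count the separated variables, by Linnik's lemma.

For decoupling, take $p=2s$, $r=p-2k$, $\delta=1/X$ and $\nu=1/\varpi$. The separated variables become a weight $W=|F_{I_1}\cdots F_{I_k}|^2$, with $I_1,\dots,I_k$ distinct. The remaining variables become $|G_J|^r$, with $|J|=\nu$. Solution counting bounds the average of $W$ over a cube of side $\nu^{-k}$. The function $|G_J|$ is constant on translates of $T_J$, and each translate fills a fraction $\nu^{k(k-1)/2}$ of such a cube. This accounts for Linnik's factor $\varpi^{k(k-1)/2}$.

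The resulting estimate measures $F$ by $\nm{F}_{\infty,\delta}$ and $G$ by $\nm{G}_{r,\delta}$. Taking $F=G=f$ is wasteful when the wavepackets of $f$ have different heights, which is why \cite{CHLMRY} pigeonholes. We choose $F$ and $G$ differently. By Lemma \ref{lem:wave}(iii), the heights of the wavepackets can be raised to any complex power without changing the Fourier support. So $f$ belongs to an analytic family on a strip whose members are normalized in $\nm{\cdot}_{\infty,\delta}$ on one edge and in $\nm{\cdot}_{r,\delta}$ on the other. We take $F$ from the first edge and $G$ from the second.

\section{The main lemma}\label{sec:main}

We begin with the usual rescaling property.

\begin{lemma}[Affine rescaling]\label{lem:rescale}
If $f$ is $\delta$-admissible and $I\subset\Zq$ is an interval with $|I|\geq\delta$, then $\nm{f_I}_p\leq\D_p(\delta/|I|)\nm{f_I}_{p,\delta}$.
\end{lemma}

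\begin{proof}
Write $I=a+\lambda\Zq$. By the binomial theorem, $\gamma(a+\lambda t)=\gamma(a)+L\gamma(t)$ for a triangular matrix $L$ with diagonal $\lambda,\dots,\lambda^k$. Differentiation gives $\lambda^j\gamma^{(j)}(a+\lambda t)=L\gamma^{(j)}(t)$. Thus $\xi\mapsto\gamma(a)+L\xi$ maps $\theta_K$ onto $\theta_{a+\lambda K}$ for each $K\in P_{\delta/|I|}$. Now apply the definition of $\D_p(\delta/|I|)$ to $\chi(-\gamma(a)\cdot L^{-T}x)f_I(L^{-T}x)$. The change of variables multiplies both sides by the same number.
\end{proof}

Theorem \ref{thm:main} rests on the following recursion.

\begin{lemma}\label{lem:main}
Let $r\geq2$ and $p=r+2k$. Let $\delta\leq\nu\leq\kappa<1$ be scales with $\nu^k\leq\delta$. Then
\[
\D_p(\delta)\leq(k-1)\,\D_p(\delta/\kappa)+\Big(q^k(q\kappa)^{-k^2}\,\nu^{-\frac r2-\frac{k(k-1)}{2}}\,\D_r(\delta/\nu)^r\Big)^{1/p}.
\]
\end{lemma}

The proof occupies the rest of this section.

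\subsection{The broad-narrow argument}
We first reduce to a $k$-linear estimate.

\begin{lemma}\label{lem:broad}
Let $p\geq k$, and let $\delta\leq\kappa<1$ be scales. Suppose that
\begin{equation}\label{eq:multi}
\int\prod_{j=1}^k|f_{I_j}|^{p/k}\leq\Lambda\prod_{j=1}^k\nm{f_{I_j}}_{p,\delta}^{p/k}
\end{equation}
for all $\delta$-admissible $f$ and all distinct $I_1,\dots,I_k\in P_\kappa$. Then
\[
\D_p(\delta)\leq(k-1)\,\D_p(\delta/\kappa)+\kappa^{-1/2}\Lambda^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $S=\sum|f_{I_1}\cdots f_{I_k}|$, summed over ordered $k$-tuples of distinct intervals in $P_\kappa$. We sum in $I_k$, then in $I_{k-1}$, and so on. Each time at most $k-1$ intervals are excluded, so each summation contributes at least the positive part of $\sum_I|f_I|-(k-1)\max_I|f_I|$. Hence, pointwise,
\[
|f|\leq\sum_{I\in P_\kappa}|f_I|\leq(k-1)\max_{I\in P_\kappa}|f_I|+S^{1/k}.
\]
Since $p\geq2$, Lemma \ref{lem:rescale} gives
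\[
\big\|\max_I|f_I|\big\|_p\leq\Big(\sum_I\nm{f_I}_p^p\Big)^{1/p}\leq\Big(\sum_I\nm{f_I}_p^2\Big)^{1/2}\leq\D_p(\delta/\kappa)\nm{f}_{p,\delta}.
\]
By the triangle inequality in $L^{p/k}$, \eqref{eq:multi} and Cauchy--Schwarz,
\[
\nm{S^{1/k}}_p=\nm{S}_{p/k}^{1/k}\leq\Lambda^{1/p}\sum_I\nm{f_I}_{p,\delta}\leq\Lambda^{1/p}\kappa^{-1/2}\nm{f}_{p,\delta}.\qedhere
\]
\end{proof}

\subsection{Geometry of the moment curve}
From now on $I_1,\dots,I_k\in P_\kappa$ are distinct. Points in different intervals $I_j$ are then at distance at least $q\kappa$.

\begin{lemma}\label{lem:count}
Let $\delta\leq\kappa<1$, let $F$ be $\delta$-admissible, and let $Q$ be a cube of side at least $\delta^{-1}$. Then
\[
\int_Q\prod_{j=1}^k|F_{I_j}|^2\leq(q\kappa)^{-k(k-1)}\int_Q\prod_{j=1}^k\sum_{K\in P_\delta(I_j)}|F_K|^2.
\]
\end{lemma}

\begin{proof}
After subdividing, we may assume that $Q$ has side $\delta^{-1}$. Choose one point $t$ in each $K\in P_\delta$. By Lemma \ref{lem:wave}(ii), $F_K(x)=c_t\chi(\gamma(t)\cdot x)$ on $Q$. So on $Q$,
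\[
\prod_jF_{I_j}(x)=\sum_{\mathbf t}c_{\mathbf t}\,\chi(\xi_{\mathbf t}\cdot x),\qquad c_{\mathbf t}=\prod_jc_{t_j},\qquad \xi_{\mathbf t}=\sum_j\gamma(t_j),
\]
where $\mathbf t=(t_1,\dots,t_k)$ runs over the tuples of chosen points with $t_j\in I_j$.

The terms indexed by $\mathbf t$ and $\mathbf u$ are orthogonal on $Q$ unless $|\xi_{\mathbf t}-\xi_{\mathbf u}|\leq\delta$. In that case the first $k$ power sums of $\mathbf t$ and $\mathbf u$ agree modulo the ideal $\{|v|\leq\delta\}$ of $\Zq$. By the Newton--Girard identities, the elementary symmetric functions are polynomials in these power sums with coefficients in $\Z[1/k!]\subset\Zq$. Hence $\prod_l(X-t_l)\equiv\prod_l(X-u_l)$ modulo the same ideal. Setting $X=u_j$ gives
\[
(q\kappa)^{k-1}|u_j-t_j|\leq\prod_{l=1}^k|u_j-t_l|\leq\delta.
\]
Given $\mathbf t$, this leaves at most $(q\kappa)^{-(k-1)}$ choices for each $u_j$, and so at most $(q\kappa)^{-k(k-1)}$ choices for $\mathbf u$. Expanding the square and using $|c_{\mathbf t}c_{\mathbf u}|\leq\frac12(|c_{\mathbf t}|^2+|c_{\mathbf u}|^2)$, we bound the left side of the lemma by $(q\kappa)^{-k(k-1)}|Q|\sum_{\mathbf t}|c_{\mathbf t}|^2$. This equals the right side.
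\end{proof}

For the rest of the section, the parameters are those of Lemma \ref{lem:main}, and
\begin{equation}\label{eq:Lambda}
\Lambda=(q\kappa)^{-k(k-1)}\,\nu^{-k(k-1)/2}\,(\kappa/\nu)^{r/2}\,\D_r(\delta/\nu)^r.
\end{equation}

\begin{lemma}\label{lem:weight}
If $F$ and $G$ are $\delta$-admissible and $I\in P_\kappa$, then
\[
\int|G_I|^r\prod_{j=1}^k|F_{I_j}|^2\leq\Lambda\,\nm{G_I}_{r,\delta}^r\prod_{j=1}^k\nm{F_{I_j}}_{\infty,\delta}^2.
\]
\end{lemma}

\begin{proof}
Put
\[
W=\prod_j|F_{I_j}|^2,\qquad w=(q\kappa)^{-k(k-1)}\nu^{-k(k-1)/2}\prod_j\nm{F_{I_j}}_{\infty,\delta}^2.
\]
Let $J\in P_\nu(I)$. By \eqref{eq:tube}, each translate $T$ of $T_J$ lies in a cube $Q$ of side $\nu^{-k}\geq\delta^{-1}$, and $|Q|=\nu^{-k(k-1)/2}|T|$. Lemma \ref{lem:count} therefore gives $\int_TW\leq\int_QW\leq w|T|$. These translates partition $\Qq^k$ and $|G_J|$ is constant on each of them, so $\int|G_J|^rW\leq w\nm{G_J}_r^r$. The triangle inequality in $L^r(W\,dx)$, Lemma \ref{lem:rescale} and Cauchy--Schwarz now yield
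\[
\Big(\int|G_I|^rW\Big)^{1/r}\leq w^{1/r}\sum_{J\in P_\nu(I)}\nm{G_J}_r\leq w^{1/r}\,\D_r(\delta/\nu)\,(\kappa/\nu)^{1/2}\,\nm{G_I}_{r,\delta}.\qedhere
\]
\end{proof}

\subsection{Interpolation}
We use the following form of the three lines theorem; see \cite{Hirschman} or \cite[Lemma 1.3.8]{Grafakos}. For each $0<\sigma<1$ there are probability measures $\mu_0,\mu_1$ on $\R$ such that
\begin{equation}\label{eq:strip}
\log|h(\sigma)|\leq(1-\sigma)\int_\R\log|h(is)|\,d\mu_0(s)+\sigma\int_\R\log|h(1+it)|\,d\mu_1(t)
\end{equation}
for every entire function $h$ that is bounded on the strip $0\leq\operatorname{Re}z\leq1$. This is the Poisson majorization of the subharmonic function $\log|h|$. The measures depend only on $\sigma$, and not on $h$.

\begin{lemma}\label{lem:interp}
The estimate \eqref{eq:multi} holds with $\Lambda$ given by \eqref{eq:Lambda}.
\end{lemma}

\begin{proof}
Let $f$ be $\delta$-admissible. For $z\in\C$ define
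\[
f^z=\sum_{K\in P_\delta}f_K^z,\qquad f_K^z=f_K\cdot\Big(\frac{|f_K|}{\nm{f_K}_p}\Big)^{\frac{pz}{r}-1},
\]
with $f_K^z=0$ wherever $f_K=0$. By Lemma \ref{lem:wave}(iii), $f^z$ is $\delta$-admissible and $(f^z)_K=f_K^z$. Directly from the definition, for real $s$ and $t$,
\begin{equation}\label{eq:edges}
f^{r/p}=f,\qquad \nm{f_K^{is}}_\infty=\nm{f_K}_p,\qquad \nm{f_K^{1+it}}_r=\nm{f_K}_p.
\end{equation}

Fix $x$, and let $h(z)=\prod_jf^z_{I_j}(x)$. This is a finite linear combination of exponentials $e^{\lambda z}$ with $\lambda$ real, so it is entire and bounded on the strip. Apply \eqref{eq:strip} with $\sigma=r/p$, for which $1-\sigma=2k/p$. Multiplying by $p/k$ and using Jensen's inequality, we obtain
\[
|h(r/p)|^{p/k}\leq\iint|h(is)|^2\,|h(1+it)|^{r/k}\,d\mu_0(s)\,d\mu_1(t).
\]
Integration in $x$ gives
\[
\int\prod_j|f_{I_j}|^{p/k}\leq\sup_{s,t\in\R}\int\prod_j|f^{is}_{I_j}|^2\prod_l|f^{1+it}_{I_l}|^{r/k}
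\leq\sup_{s,t\in\R}\prod_{l=1}^k\Big(\int|f^{1+it}_{I_l}|^r\prod_j|f^{is}_{I_j}|^2\Big)^{1/k},
\]
where the second step is H\"older's inequality. Now use Lemma \ref{lem:weight} with $F=f^{is}$ and $G=f^{1+it}$. By \eqref{eq:edges}, the last expression is at most
\[
\Lambda\prod_j\nm{f_{I_j}}_{p,\delta}^2\prod_l\nm{f_{I_l}}_{p,\delta}^{r/k}=\Lambda\prod_j\nm{f_{I_j}}_{p,\delta}^{p/k}.\qedhere
\]
\end{proof}

Lemma \ref{lem:main} follows from Lemmas \ref{lem:broad} and \ref{lem:interp}, because
\[
\kappa^{-p/2}\Lambda=\kappa^{-k}(q\kappa)^{-k(k-1)}\nu^{-\frac r2-\frac{k(k-1)}{2}}\D_r(\delta/\nu)^r
\]
and $\kappa^{-k}(q\kappa)^{-k(k-1)}=q^k(q\kappa)^{-k^2}$.

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sec:proof}

\subsection{Induction on scales}
Raising the exponent by $2k$ multiplies the excess $\Delta$ below by $1-\frac1k$, exactly as in the classical argument.

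\begin{prop}\label{prop:step}
Let $r\geq2$, $p=r+2k$, $A\geq1$ and $0\leq\Delta\leq\frac{k(k+1)}{2}$. Suppose that
\[
\D_r(\delta)^r\leq A\,\delta^{-(\frac r2-\frac{k(k+1)}{2}+\Delta)}
\]
for all scales $\delta$. Then, for all scales $\delta$,
\[
\D_p(\delta)^p\lesssim_p A\,q^{e(p)}\,\delta^{-(\frac p2-\frac{k(k+1)}{2}+(1-\frac1k)\Delta)},\qquad e(p)=\min\Big\{k(k+1),\ \frac p2+\frac{k(k-1)}{2}\Big\}.
\]
\end{prop}

\begin{proof}
Let $\eta$ and $\eta'$ be the powers of $\delta^{-1}$ in the hypothesis and the conclusion. Since $\D_r(\delta)\geq1$ for all $\delta$, we have $\eta\geq0$. Put
\[
m=k^2-\Delta=\frac r2+\frac{k(k-1)}{2}-\eta.
\]
Then $\eta'=\eta+m/k$. As $m\geq k(k-1)/2$, it follows that $\eta'\geq1/2$. The two formulas for $m$ also show that $k+m\leq e(p)$.

Let $\kappa$ be the largest scale with $\kappa\leq(2k)^{-2p}$. Then
\[
(q\kappa)^{-1}\leq(2k)^{2p}\qquad\text{and}\qquad(k-1)\kappa^{\eta'/p}\leq\tfrac12.
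\]
We prove by induction on $\log_q\delta^{-1}$ that $\D_p(\delta)\leq B\delta^{-\eta'/p}$, where $B=C(Aq^{k+m})^{1/p}$ and $C$ is a large constant depending only on $k$ and $p$. Given $\delta$, let $\nu$ be the largest scale with $\nu^k\leq\delta$. Thus $\nu\geq\delta$ and $\nu^{-1}\leq q\delta^{-1/k}$.

If $\nu>\kappa$, which includes the case $\delta=1$, then $\delta\geq\nu^k\geq(q\kappa)^k$. So \eqref{eq:trivial} gives $\D_p(\delta)\leq(2k)^{pk}$, and the claim holds provided $C\geq(2k)^{pk}$.

If $\nu\leq\kappa$, then Lemma \ref{lem:main} applies. By hypothesis,
\[
\nu^{-\frac r2-\frac{k(k-1)}{2}}\D_r(\delta/\nu)^r\leq A\,\delta^{-\eta}\nu^{-m}\leq A\,q^m\delta^{-\eta'}.
\]
Together with the inductive bound at the larger scale $\delta/\kappa$, this gives
\[
\D_p(\delta)\leq\Big((k-1)\kappa^{\eta'/p}B+(2k)^{2k^2}(Aq^{k+m})^{1/p}\Big)\delta^{-\eta'/p}\leq B\delta^{-\eta'/p},
\]
provided $C\geq2(2k)^{2k^2}$.
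\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put
\[
A=\max\{1,C_1\}^{p_0},\qquad\Delta=\min\Big\{c(p_0)\Big(1-\frac1k\Big)^{p_0/(2k)},\ \frac{k(k+1)}{2}\Big\}.
\]
The hypothesis of Proposition \ref{prop:step} holds with $r=p_0$, by the assumption of the theorem or by \eqref{eq:trivial}, according to which term attains the minimum. Applying the proposition $n$ times, we find that
\[
\D_p(\delta)^p\lesssim_{p,C_1}q^{b}\,\delta^{-(\frac p2-\frac{k(k+1)}{2}+(1-\frac1k)^n\Delta)},\qquad b=\sum_{l=1}^ne(p_0+2kl).
\]
Here $(1-\frac1k)^n\Delta\leq c(p_0)(1-\frac1k)^{p/(2k)}$. The two bounds for $e$ give $b\leq nk(k+1)\leq p(k+1)/2$ and
\[
b\leq n\Big(\frac{p_0}{2}+\frac{k(k-1)}{2}\Big)+\frac k2\,n(n+1)\leq a(p,p_0).
\]
Taking $p$-th roots completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:main}}
Write $p=2kn$, and assume as we may that $\vep\leq1/2$. By the appendix, the hypothesis of Proposition \ref{prop:step} holds with $r=2k$, $A\lesssim_\vep q^k$ and $\Delta=\frac{k(k-1)}{2}+2k\vep$. Apply the proposition $n-1$ times. In the resulting bound for $\D_p(\delta)^p$, the power of $q$ is at most $k+(n-1)k(k+1)\leq p(k+1)/2$. The excess is $(1-\frac1k)^{n-1}\Delta\leq\frac{k^2}{2}(1-\frac1k)^n+p\vep$. \qed

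\appendix

\section{Proof that $\D_{2k}(\delta)\lesssim_\vep q^{1/2}\delta^{-\vep}$}

Let $\delta\leq\kappa<1$. Summing Lemma \ref{lem:count} over cubes and applying the inequalities of H\"older and Minkowski, we get
\[
\int\prod_j|f_{I_j}|^2\leq(q\kappa)^{-k(k-1)}\prod_j\Big\|\sum_{K\in P_\delta(I_j)}|f_K|^2\Big\|_k\leq(q\kappa)^{-k(k-1)}\prod_j\nm{f_{I_j}}_{2k,\delta}^2.
\]
This is \eqref{eq:multi} with $p=2k$, so Lemma \ref{lem:broad} gives
\[
\D_{2k}(\delta)\leq(k-1)\,\D_{2k}(\delta/\kappa)+q^{1/2}(q\kappa)^{-k/2}.
\]
Take $\kappa$ to be the largest scale with $\kappa\leq(2k)^{-1/\vep}$. Then $(k-1)\kappa^\vep\leq1/2$ and $(q\kappa)^{-1}\lesssim_\vep1$. For $\delta>\kappa$, \eqref{eq:trivial} gives $\D_{2k}(\delta)\leq(q\kappa)^{-1/2}$. By induction on $\log_q\delta^{-1}$, we conclude that $\D_{2k}(\delta)\leq2q^{1/2}(q\kappa)^{-k/2}\delta^{-\vep}$ for every scale $\delta$.

\end{document}
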